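\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\def\C{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfI}{\mathbf{I}}
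\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\Co}{\mathbf{Co}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\plmod}{\text{-}\mathrm{mod}_H}
\newcommand{\wt}{\widetilde}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Lifting and Morita Theory for $p$-dg 2-Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

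\begin{abstract}
Laugwitz and Miemietz identified the non-identity cell $2$-representations of the $p$-dg $2$-category $\cC_\A$ of projective bimodules with its natural $2$-representation, provided that the differential preserves the radical of $\A$. Without this hypothesis, we determine all $p$-dg $2$-representations of $\cC_\A$ that are generated under the projective bimodules. After completion under twists and summands, they form a $2$-category biequivalent to that of $p$-dg categories. A cell $2$-representation is the natural one precisely when the object labelling the cell is not acyclic. For an arbitrary $p$-dg $2$-category, we parametrize the simple finitary $2$-representations by means of a $p$-curvature, and we prove an existence and uniqueness theorem for $p$-differentials on graded $2$-representations. It follows that every $p$-differential on a $2$-category of projective bimodules comes from a $p$-dg algebra. We also find the exact range of the $p$-dg Schur lemma for strongly regular cells, and treat categorified quantum groups in all finite types and for all dominant weights.
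\end{abstract}

\keywords{2-representation theory, $p$-dg categories, $p$-curvature, categorification at roots of unity}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Categorification at a prime root of unity takes place over a field of characteristic $p$, in $2$-categories whose $2$-morphisms carry a derivation $\del$ with $\del^p=0$. The idea is due to Khovanov \cite{Kh}, and the homological algebra was developed by Qi \cite{Qi}. Quantum $\mathfrak{sl}_2$ was categorified in this way in \cite{KQ,EQ1,EQ2}. In these examples the underlying graded $2$-category and its basic $2$-representations were known beforehand. Two questions arise. Which graded $2$-representations admit a compatible $p$-differential? And which other $2$-representations appear once a differential is present?

Without a differential, the model case is the $2$-category $\cC_A$ of projective bimodules over a finite-dimensional algebra $A$. Its simple transitive $2$-representations are the cell $2$-representations of \cite{MM1}. This was proved in \cite{MM5} for self-injective $A$ and in \cite{MMZ} in general. For self-injective $A$, its faithful isotypic $2$-representations are inflations of the natural one \cite{MM6}.

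Laugwitz and Miemietz \cite{LM1} introduced $p$-dg cell $2$-representations and a $p$-dg version $\cC_\A$ of $\cC_A$. Their main result on it, \cite[Theorem 6.12]{LM1}, identifies the $2$-representation of each non-identity left cell with the natural $2$-representation $\bfN$. It assumes that $\A$ is strongly finitary and that $\del(\rad\A)\subset\rad\A$, and \cite[Example 5.6]{LM1} shows that the conclusion can fail without the second assumption. They also state a Schur lemma for strongly regular cells \cite[Theorem 5.15]{LM1}. Both results are applied to $\mathfrak{sl}_2$ for highest weights $0\leq\lambda\leq p-1$ in \cite[Theorem 7.2]{LM1}.

The closest later work concerns ordinary differentials. The dg cell $2$-representations of $\cC_A$, for a finite-dimensional dg algebra $A$, are classified in \cite{LM3}. For $A=\Bbbk$, uniqueness of the non-acyclic quotient-simple $2$-representation is deduced in \cite{LM2} from work of Orlov \cite{Or}.

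The present paper extends \cite[Theorem 6.12]{LM1} in two directions. We pass from cell $2$-representations to all $2$-representations generated under the projective bimodules, together with their morphisms. We also pass from differentials induced by $\A$ to arbitrary differentials on the $2$-category, where the existence of a natural $p$-dg $2$-representation is itself a problem.

\subsection{Summary}

Sections \ref{seccat} and \ref{secrep} contain the tools. The first is the \emph{saturation} $\wt\C$ of a $p$-dg category $\C$, which consists of the $p$-dg modules that are finitely generated projective as graded modules. Two $2$-representations with equivalent saturations are called \emph{Morita equivalent}. The second tool is a coinduction $\Co$ from graded to $p$-dg $2$-representations, built from $K=\Bbbk[x]/(x^p)$ with $\del x=1$.

Section \ref{secsimple} treats an arbitrary $p$-dg $2$-category $\cC$. Each simple finitary $p$-dg $2$-representation lies over a unique simple graded $2$-representation $\bfS$. It is either $\Co(\bfS)$ or a \emph{lift} of $\bfS$, and Theorem \ref{classification} parametrizes the lifts by differentials on $\bfS$ whose $p$-th power is inner. Theorem \ref{lifting} is the existence and uniqueness result. In particular, if the underlying $2$-category is fiat and $\bfS$ has a semisimple endomorphism category, then $\bfS$ lifts if and only if its annihilator is stable under $\del$, and the lift is unique up to Morita equivalence. Without semisimplicity there may be no lift or infinitely many (Example \ref{nolift}), and we do not compute the parameter set in general.

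Sections \ref{secfull} and \ref{secCA} contain the main results. We call $\bfS$ \emph{full} if the $2$-category supplies all projective functors on $\bfS$ and all natural transformations out of them. The lifting theorem applies to full $2$-representations without any adjunctions. For a lift $\bfN$, Theorem \ref{morita} shows that
\[
\B\longmapsto\wt{\bfN\boxtimes\B}
\]
is a $p$-dg biequivalence from saturated $p$-dg categories to saturated $p$-dg $2$-representations of type $\bfS$. This applies to $\cC_\A$ under neither of the two assumptions of \cite[Theorem 6.12]{LM1}, see Theorem \ref{CAall}. For strongly finitary $\A$, Theorem \ref{CAcell} determines the cell $2$-representations up to $p$-dg equivalence. The cell labelled by an object $Y$ gives $\bfN$ if $Y$ is not acyclic, and $\bfN\boxtimes K$ if it is. So the condition on the radical in \cite{LM1} is necessary as well as sufficient. Corollary \ref{skolem} shows that every $p$-differential on $\cC_A$ is induced by a $p$-dg algebra.

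Section \ref{secschur} shows that the conclusion of \cite[Theorem 5.15]{LM1} holds if and only if the cell $2$-representation is full. Fullness is automatic when $p$ does not divide the multiplicity $m$ of the Duflo involution in its own square. It can fail for every $m$ divisible by $p$, so that theorem needs an additional hypothesis. Finally, Section \ref{secKM} classifies the simple finitary $p$-dg $2$-representations of categorified quantum groups of finite type, for any $p$-differential, and extends \cite[Theorem 7.2]{LM1} to all dominant weights.

\section{\texorpdfstring{$p$}{p}-dg categories}\label{seccat}

This section fixes conventions and introduces the saturation of a $p$-dg category.

\subsection{Conventions}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic $p>0$, and $H=\Bbbk[\del]/(\del^p)$ with $\deg\del=2$. A {\bf graded category} is a small category enriched in graded vector spaces. Finite direct sums and grading shifts are adjoined formally whenever a construction does not provide them. Unless stated otherwise, ideals are homogeneous, functors preserve degrees, and isomorphisms and idempotents have degree zero.

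A {\bf $p$-dg category} is a graded category $\C$ with a derivation $\del$ of degree $2$ such that $\del^p=0$. A morphism is {\bf closed} if $\del$ annihilates it, and closed isomorphisms are also called $p$-dg isomorphisms. An object is {\bf acyclic} if its identity lies in the image of $\del^{p-1}$, that is, if it vanishes in the stable category. We write $\Fun(\C,\C')$ for the $p$-dg category of $p$-dg functors. For a $p$-dg algebra $A$, we write $A\plmod$ for the $p$-dg category of finite-dimensional $p$-dg modules and all $A$-linear maps.

We denote by $\C^\natural$ the Karoubi envelope of the graded category underlying $\C$. The words \emph{summand} and \emph{$\Bbbk$-indecomposable} refer to $\C^\natural$. As in \cite{LM1}, $\overline\C$ is the category of one-sided twisted complexes over $\C$. We call $\C$ {\bf strongly finitary} if its morphism spaces are finite-dimensional, it has finitely many $\Bbbk$-indecomposable objects up to shift and $p$-dg isomorphism, and every object is $p$-dg isomorphic to a twisted complex of these.

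\subsection{Connections and saturation}

The terminology below comes from connections in characteristic $p$ \cite{Ka}. A similar completion of curved dg categories is used in \cite{PP}.

Let $\C$ be a $p$-dg category and $Y=(X,e)\in\C^\natural$. A {\bf connection} on $Y$ is an operator $\nabla$ of degree $2$ on the right $\C$-module $\Hom(-,Y)$ such that $\nabla(fg)=\nabla(f)g+f\del(g)$. By the Yoneda lemma, the connections are the operators $f\mapsto e\del(f)+af$, with $a\in\End(Y)$ of degree $2$. The operator $\nabla^p$ is a module map. It is therefore given by an element $c\in\End(Y)$ of degree $2p$, the {\bf $p$-curvature}.

Let $\C^\nabla$ be the category of triples $(X,e,a)$, with the morphisms of $\C^\natural$. It carries the derivation $h\mapsto\nabla'h-h\nabla$, which we again denote by $\del$. Explicitly, this sends $h$ to $e'\del(h)e+a'h-ha$. In characteristic $p$ we have
\begin{equation}\label{curvature}
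\del^p(h)=c'h-hc.
\end{equation}

\begin{definition}
The {\bf saturation} $\wt\C$ is the full subcategory of $\C^\nabla$ on the objects with zero $p$-curvature. We call $\C$ {\bf saturated} if $\C\to\wt\C$ is a $p$-dg equivalence. A $p$-dg functor is a {\bf Morita equivalence} if it is fully faithful and every object of its target is a summand of an object in its image.
\end{definition}

By \eqref{curvature}, $\wt\C$ is a $p$-dg category, and it contains $\overline\C$. A $p$-dg functor $\Phi$ extends to $\C^\nabla$ by $(X,e,a)\mapsto(\Phi X,\Phi e,\Phi a)$. This extension commutes with $\del$. It also preserves $p$-curvatures, since $c=\nabla^p(e)$ is a universal expression in $e$, $a$ and their derivatives. A natural transformation $\alpha$ with source $\Phi$ extends by $\alpha_X\Phi(e)$, and this commutes with $\del$ because $e\del(e)e=0$. These extensions are strictly compatible with all compositions.

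\begin{lemma}\label{satlemma}
A Morita equivalence $\Phi\colon\C\to\C'$ induces a $p$-dg equivalence $\wt\C\to\wt{\C'}$. In particular, $\wt\C$ is saturated, and a Morita equivalence with saturated source is a $p$-dg equivalence.
\end{lemma}

\begin{proof}
The functor $\Phi^\natural$ is an equivalence. For $Y\in\C^\natural$, it induces a bijection between the connections on $Y$ and those on $\Phi Y$, since both sets are torsors over the endomorphisms of degree $2$. This bijection preserves $p$-curvature. So the induced functor on saturations is fully faithful and surjective up to $p$-dg isomorphism.
\end{proof}

\begin{example}\label{vect}
Suppose that $\C^\natural$ is equivalent to the category of finite-dimensional graded vector spaces. A connection on a one-dimensional object $v$ has zero $p$-curvature for degree reasons. Hence $v\in\wt\C$, and $\wt\C\simeq\wt\Bbbk\simeq\Bbbk\plmod$.
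\end{example}

\section{\texorpdfstring{$p$}{p}-dg \texorpdfstring{$2$}{2}-representations}\label{secrep}

We now set up graded and $p$-dg $2$-representations side by side, and describe how to pass from the former to the latter.

\subsection{Definitions}

Let $\cC$ be a {\bf $p$-dg $2$-category}. Thus the $\cC(\ti,\tj)$ are $p$-dg categories, and horizontal composition is bilinear, preserves degrees and satisfies the Leibniz rule. We impose no finiteness conditions. We call $\cC$ strongly finitary if it has finitely many objects, strongly finitary morphism categories and $\Bbbk$-indecomposable identities.

A {\bf graded $2$-representation} $\bfM$ of $\cC$ is a strict, linear, degree preserving $2$-functor to graded categories; it ignores $\del$. It is a {\bf $p$-dg $2$-representation} if the $\bfM(\ti)$ are $p$-dg categories and
\begin{equation}\label{compatible}
\del(\rF f)=\rF\del(f),\qquad \del(\alpha_X)=(\del\alpha)_X
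\end{equation}
for all $1$-morphisms $\rF$ and $2$-morphisms $\alpha$. Unlike \cite{LM1}, we do not require closure under twisted complexes. The constructions of Section \ref{seccat} give $\bfM^\natural$, $\overline\bfM$, $\bfM^\nabla$ and $\wt\bfM$. On $\bfM^\nabla$, the identities \eqref{compatible} hold, and the $p$-curvatures satisfy $c_{\rF X}=\rF c_X$. We write $\bfP_\ti=\cC(\ti,-)$, and $\ev_X$ for the morphism $\rF\mapsto\rF X$.

A {\bf morphism} $\Phi\colon\bfM\to\bfM'$ consists of functors $\Phi_\ti$ and isomorphisms $\Phi\rF\cong\rF\Phi$ that are natural in $\rF$ and compatible with composition. It is a {\bf $p$-dg morphism} if the functors commute with $\del$ and the isomorphisms are closed. Morphisms and modifications form a graded category $\Hom^\gr(\bfM,\bfM')$. Its full subcategory on the $p$-dg morphisms is the $p$-dg category $\Hom_\cC(\bfM,\bfM')$ of \cite[Section 4.2]{LM1}. Two $p$-dg $2$-representations are {\bf Morita equivalent} if their saturations are $p$-dg equivalent.

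For a graded or $p$-dg category $\B$, the {\bf inflation} $\bfM\boxtimes\B$ is generated by pairs of objects. Its morphism spaces are tensor products, and $\cC$ acts on the first factor. An algebra is regarded as a category with one generating object.

We call $\bfM$ {\bf finitary} if its morphism spaces are finite-dimensional and $\coprod_\ti\bfM^\natural(\ti)$ has finitely many indecomposable objects up to isomorphism and shift. An ideal of $\bfM$ is a $\cC$-stable family of ideals of the $\bfM(\ti)$. A non-zero graded $2$-representation is {\bf simple} if it has no proper non-zero ideal. A non-zero $p$-dg $2$-representation is simple if it has no proper non-zero $\del$-stable ideal. An ideal generated by identities is $\del$-stable, so for the strongly finitary $2$-representations of \cite{LM1} this is the same as being simple transitive.

Let $\bfS$ be an idempotent complete graded $2$-representation. We write $\ker\bfS$ for the $2$-ideal of $2$-morphisms acting by zero, and put $\cC_\bfS=(\cC/\ker\bfS)^\natural$. Idempotent complete $2$-representations annihilated by $\ker\bfS$ will be regarded as $2$-representations of $\cC_\bfS$. A {\bf lift} of $\bfS$ is a $p$-dg $2$-representation $\bfN$ with $\bfN^\natural\simeq\bfS$. By \eqref{compatible}, a lift can only exist if $\ker\bfS$ is $\del$-stable.

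\begin{lemma}\label{centre}
Every modification of the identity of a simple finitary graded $2$-representation is a scalar. In particular, those of non-zero degree vanish.
\end{lemma}

\begin{proof}
Let $\theta$ be homogeneous, and let $Y$ be an indecomposable object of the Karoubi envelope. Choose $t\in\Bbbk$ with $\theta_Y-t\in\rad\End(Y)$; here $t=0$ if $\deg\theta\neq0$. The morphisms $(\theta-t)f$ form an ideal that does not contain $\id_Y$. Hence $\theta=t$.
\end{proof}

\subsection{Coinduction}

Let $K=\Bbbk[x]/(x^p)$, with $\deg x=-2$ and differential $d/dx$. The truncated Taylor expansion
\[
\tau(f)=\sum_{n=0}^{p-1}\del^n(f)\,\frac{x^n}{n!}
\]
is multiplicative for every product that satisfies the Leibniz rule, because $x^p=0$. It satisfies $\tau\del=\frac{d}{dx}\tau$, because $\del^p=0$.

For a graded $2$-representation $\bfS$, define $\Co(\bfS)$ as follows. It has the objects of $\bfS$, the morphism spaces $\Hom(X,Y)\otimes K$, and the differential $d/dx$. The $1$-morphisms act $K$-linearly, and a $2$-morphism $\alpha$ acts by $\sum_n\bfS(\del^n\alpha)x^n/n!$. The two properties of $\tau$ show that $\Co(\bfS)$ is a $p$-dg $2$-representation. Extension of scalars turns graded morphisms into $p$-dg morphisms, and graded equivalences into $p$-dg equivalences.

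If $\bfM$ is a $p$-dg $2$-representation, then $\tau\colon\bfM\to\Co(\bfM)$ is a strict $p$-dg morphism. Its $K$-linear extension is the identity modulo $x$, and hence is an isomorphism
\begin{equation}\label{untwist}
\bfM\boxtimes K\cong\Co(\bfM).
\end{equation}

\begin{lemma}\label{average}
Let $\bfM,\bfM'$ be $p$-dg $2$-representations and $\Phi\colon\bfM\to\bfM'^\natural$ a graded morphism. There are a $p$-dg morphism $\Phi^\sharp\colon\bfM\to\wt{\bfM'}$ and a modification $\Phi^\sharp\to\Phi$ whose components are split epimorphisms. If $\Phi$ takes values in $\bfM'$, then $\Phi^\sharp$ takes values in $\overline{\bfM'}$.
\end{lemma}

\begin{proof}
Tensoring objects with the $H$-module $K$, on which $K$ acts by multiplication, gives a $p$-dg morphism $\bfM'\boxtimes K\to\overline{\bfM'}$. The idempotents of $\bfM'$ are closed in $\Co(\bfM')$. We can therefore define $\Phi^\sharp$ as the composite
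\[
\bfM\xrightarrow{\ \tau\ }\Co(\bfM)\xrightarrow{\Co(\Phi)}\Co(\bfM'^\natural)\subset\wt{\Co(\bfM')}\cong\wt{\bfM'\boxtimes K}\longrightarrow\wt{\bfM'}.
\]
The maps $X\otimes K\to X$ given by $x\mapsto0$ are split epimorphisms. They form a modification from the last arrow to reduction modulo $x$, and they remain split on summands. Replacing the last arrow by reduction modulo $x$ turns the composite into $\Phi$.
\end{proof}

\section{Simple \texorpdfstring{$p$}{p}-dg \texorpdfstring{$2$}{2}-representations and lifts}\label{secsimple}

In this section $\cC$ is an arbitrary $p$-dg $2$-category. We reduce the classification of its simple finitary $2$-representations to a lifting problem, which we then study.

\subsection{Reduction to lifts}

The following is a $2$-categorical form of Block's theorem on differentiably simple rings \cite{Bl}.

\begin{proposition}\label{block}
If $\bfS$ is a simple graded $2$-representation, then $\Co(\bfS)$ is simple and all its objects are acyclic. Conversely, let $\bfM$ be a simple finitary $p$-dg $2$-representation. Its underlying graded $2$-representation has a unique maximal ideal $\bfI$, and either $\bfI=0$ or $\bfM\cong\Co(\bfM/\bfI)$.
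\end{proposition}

\begin{proof}
By differentiating, a non-zero $\del$-stable ideal of $\Co(\bfS)$ is seen to meet $\bfS\otimes1$ in a non-zero ideal of $\bfS$. It thus contains all identities. Also $\id=\del^{p-1}(-x^{p-1})$.

Let $\bfI$ be a maximal ideal of the graded $2$-representation underlying $\bfM$, and put $\bfS=\bfM/\bfI$. The morphism $\bfM\to\Co(\bfS)$ induced by $\tau$ has a proper $\del$-stable kernel, so we may regard it as an inclusion. It is surjective modulo $x$, and $\bfI$ consists of the morphisms of $\bfM$ that are divisible by $x$.

The coefficients of $x$ in the elements of $\bfI$ form an ideal of $\bfS$. If $\bfI\neq0$, this ideal is non-zero, since an element of order $n\geq 1$ in $x$ can be differentiated $n-1$ times. So each object $X$ has an endomorphism $u_X$ in $\bfM$ with $u_X\equiv x\,\id_X$ modulo $x^2$. The morphisms $fu_X^n$, with $f$ in $\bfM$, span $\Co(\bfS)$. Hence $\bfM=\Co(\bfS)$.

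In both cases $\bfI$ is nilpotent, so it is the only maximal ideal.
\end{proof}

We say that $\bfM$ {\bf lies over} $(\bfM/\bfI)^\natural$. For the rest of this section, $\bfS$ is a simple, finitary, idempotent complete graded $2$-representation.

\subsection{Differentials and their \texorpdfstring{$p$}{p}-curvature}

We first replace $\bfS$ by an equivalent $2$-representation $\bfT$ on which all morphisms can be made strict. Its objects are the pairs $(\rF,Y)$ with $\rF\in\cC(\ti,\tj)$ and $Y\in\bfS(\ti)$. Its morphism spaces are $\Hom(\rF Y,\rF'Y')$, and the action is $\rG(\rF,Y)=(\rG\rF,Y)$.

Let $\bfM$ be a $p$-dg $2$-representation and $\Theta\colon\bfS\to\bfM^\natural$ a graded morphism. Choose a connection $\nabla_Y$ on each $\Theta Y$. We obtain a strict graded morphism
\begin{equation}\label{strict}
\widehat\Theta\colon\bfT\longrightarrow\bfM^\nabla,\qquad(\rF,Y)\longmapsto\rF(\Theta Y,\nabla_Y).
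\end{equation}
On morphisms it is $\Theta$, conjugated by the isomorphisms $\Theta\rF Y\cong\rF\Theta Y$.

\begin{definition}
A {\bf differential} on $\bfS$ is a derivation $D$ of $\bfT$ of degree $2$ with $D(\rF f)=\rF D(f)$ and $D(\alpha_X)=(\del\alpha)_X$. A {\bf $\cC$-derivation} is a homogeneous derivation $\delta$ of $\bfT$ with $\delta(\rF f)=\rF\delta(f)$ and $\delta(\alpha_X)=0$. It is {\bf inner} if there are endomorphisms $c_X$ of the same degree as $\delta$ such that
\[
c_{\rF X}=\rF c_X\quad\text{and}\quad\delta(f)=c_{X'}f-fc_X\quad\text{for all }f\colon X\to X'.
\]
\end{definition}

The difference of two differentials is a $\cC$-derivation, and so is the $p$-th power of a differential. We call $D$ {\bf flat} if $D^p$ is inner. Let $\Flat(\bfS)$ be the set of flat differentials, where two are identified if their difference is inner.

A {\bf marked lift} is a lift $\bfN$ together with an equivalence $\Theta\colon\bfS\to\bfN^\natural$. Two marked lifts are equivalent if some $p$-dg equivalence of their saturations intertwines the markings up to isomorphism.

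\begin{theorem}\label{classification}
The equivalence classes of marked lifts of $\bfS$ are in bijection with $\Flat(\bfS)$. Consequently, the Morita classes of simple finitary $p$-dg $2$-representations over $\bfS$ are the class of $\Co(\bfS)$ and one further class for each orbit of the autoequivalences of $\bfS$ on $\Flat(\bfS)$.
\end{theorem}

\begin{proof}
Given a marked lift, pull back the derivation of $\bfN^\nabla$ along the fully faithful morphism \eqref{strict}. This gives a differential $D$, which is flat by \eqref{curvature}. A different choice of connections changes $D$ by an inner derivation, and connections can be transported along an equivalence of marked lifts. So we have a well-defined map to $\Flat(\bfS)$.

\emph{Surjectivity.} Let $D$ be flat, with $D^p(f)=c_{X'}f-fc_X$. Since $D$ commutes with $D^p$, the morphisms $D(c_X)$ form a modification of the identity of degree $2p+2$. By Lemma \ref{centre}, $D(c_X)=0$.

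Let $V$ have a basis $v_0,\dots,v_{p-1}$ with $\deg v_n=2n$, and let $e_{n,n'}$ be the matrix units of $\End(V)$. Let $\bfN$ have the objects of $\bfT$ and the morphism spaces $\Hom(X,X')\otimes\End(V)$, with $\cC$ acting on the first factor. The companion matrix
\[
a_X=\sum_{n=0}^{p-2}\id_X\otimes e_{n+1,n}-c_X\otimes e_{0,p-1}
\]
has degree $2$ and satisfies
\[
a_X^p=-c_X\otimes1,\qquad D(a_X)=0,\qquad a_{\rF X}=\rF a_X.
\]
Put $\del(f)=D(f)+a_{X'}f-fa_X$. This derivation satisfies \eqref{compatible}. The three operators on the right commute with one another, so
\[
\del^p(f)=D^p(f)+a_{X'}^pf-fa_X^p=0.
\]
Thus $\bfN$ is a $p$-dg $2$-representation. The idempotent $e=e_{0,0}$ defines a marking. Since $ea_Xe=0$, the connections $f\mapsto e\del(f)$ give back $D$.

\emph{Injectivity.} Suppose that two marked lifts give differentials with inner difference. After changing the connections for one of them, we may assume that both give the same $D$. The two families of $p$-curvatures, pulled back to $\bfT$, then differ by a modification of the identity of degree $2p$. So they agree; call them $c_X$.

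Up to closed isomorphism, every object of $\bfN^\nabla$ is obtained from some $\widehat\Theta X$ by adding an element $a\in\End(X)$ of degree $2$ to its connection. On such objects the derivation is $f\mapsto D(f)+a'f-fa$. By Jacobson's formula for $(\nabla+a)^p$, the $p$-curvature is the sum of $c_X$ and a universal polynomial in $a,D(a),D^2(a),\dots$. Hence $\wt\bfN$, with its marking, is $p$-dg equivalent to the $2$-representation on the pairs $(X,a)$ for which this sum vanishes. The latter depends only on $D$ and $c$, so the two marked lifts are equivalent.

The autoequivalences of $\bfS$ act by changing the marking, and the last claim follows from Proposition \ref{block}.
\end{proof}

\subsection{Existence and uniqueness of lifts}

We call $\cC^\natural$ {\bf fiat} if it is fiat in the sense of \cite{MM1} once the grading is forgotten. It is then finitary, and each $\rF$ has a biadjoint $\rF^*$, up to shift. The {\bf apex} of a simple finitary $2$-representation is the unique maximal two-sided cell that does not annihilate it. The next lemma is standard, cf.\ \cite[Section 4]{MMMTZ}, and we include the short proof.

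\begin{lemma}\label{Jsimple}
Let $\cC^\natural$ be fiat and let $\bfS$ have apex $\J$. A $2$-ideal $\cI$ of $\cC^\natural$, homogeneous or not, that contains no $\id_\rG$ with $\rG\in\J$ annihilates $\bfS$.
\end{lemma}

\begin{proof}
After forgetting the grading, $\bfS$ is transitive and so has a unique maximal ideal. This ideal is invariant under the action of $\Bbbk^\times$ given by the grading. It is therefore homogeneous, and hence zero.

Suppose that $\cI$ acts non-trivially, and choose $Y=\rG X\neq0$ with $\rG\in\J$. Then $\id_Y$ is a sum of morphisms $g\alpha_{X'}f$ with $\alpha\colon\rF\to\rF'$ in $\cI$. By adjunction, $\alpha$ factors through $\beta\circ_0\id_\rF$ for some $\beta\colon\one\to\rF'\rF^*$ in $\cI$. By naturality, $g\alpha_{X'}f$ factors through $\beta_Y$. Taking direct sums, we find $\beta\colon\one\to\rF''$ in $\cI$ such that $\beta_Y$ is a split monomorphism. The same then holds for all horizontal powers $\beta^{\circ_0n}$.

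However, modulo the cells above $\J$, the $2$-morphism $\beta^{\circ_0n}\circ_0\id_\rG$ is a composite of $n$ radical $2$-morphisms. It acts by zero for large $n$, a contradiction.
\end{proof}

\begin{theorem}\label{lifting}
Assume that the graded endomorphisms of $\bfS$, with the modifications of degree zero, form a semisimple abelian category.
\begin{enumerate}[(i)]
\item Up to Morita equivalence, $\bfS$ has at most one lift.
\item Assume also that there are an object $Z\in\bfS(\ti)$, a morphism $\Lambda\colon\bfS\to\cC_\bfS(\ti,-)$ and a non-zero modification $\iota\colon\id_\bfS\to\ev_Z\Lambda$ of degree zero. Then $\bfS$ has a lift if and only if $\ker\bfS$ is $\del$-stable.
\item The additional assumption in (ii) holds whenever $\cC^\natural$ is fiat.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{centre}, the identity is a simple object of the endomorphism category. A $\cC$-derivation $\delta$ of degree $n$ defines an endomorphism of $\bfT$ by
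\[
X\longmapsto X\oplus X\langle n\rangle,\qquad f\longmapsto\begin{pmatrix}f&0\\ \delta(f)&f\end{pmatrix}.
\]
Projection to the first summand is a modification to the identity, so it has a section $\binom{\id}{c}$. Naturality of the section means that $\delta(f)=c_{X'}f-fc_X$, and compatibility with the action means that $c_{\rF X}=\rF c_X$. So every $\cC$-derivation is inner. Thus every differential is flat, and $\Flat(\bfS)$ has at most one element. This proves (i).

For (ii), it remains to construct a differential when $\ker\bfS$ is $\del$-stable. We may assume that $\ker\bfS=0$, so that $\cC_\bfS(\ti,-)=\bfP_\ti^\natural$. By semisimplicity, $\iota$ has a left inverse $\rho$. Form $\widehat\Lambda\colon\bfT\to\bfP_\ti^\nabla$ as in \eqref{strict}. Transport $\iota$ and $\rho$ to $\bfT$, where they satisfy $\iota_{\rF X}=\rF\iota_X$ and $\rho_{\rF X}=\rF\rho_X$. For $f\colon X\to X'$, put
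\[
D(f)=\rho_{X'}\circ\ev_Z\big(\del(\widehat\Lambda f)\big)\circ\iota_X.
\]
Naturality of $\iota$ and $\rho$ gives the Leibniz rule. Each ingredient of $D$ commutes with the $1$-morphisms. Finally, $\del(\widehat\Lambda\alpha_X)=\widehat\Lambda((\del\alpha)_X)$, and so $D(\alpha_X)=(\del\alpha)_X$ because $\rho\iota=\id$. Thus $D$ is a differential.

For (iii), let $\J$ be the apex of $\bfS$ and let $Z\neq0$. By Lemma \ref{Jsimple}, $\cC_\bfS$ is $\J$-simple, meaning that each non-zero $2$-ideal contains the identities of $\J$. We use \cite[Theorem 4.19]{MMMTZ}: for a transitive $2$-representation with apex $\J$ of a $\J$-simple finitary $2$-category with adjoints, the functor $\rG\mapsto\Hom(Z,\rG Z)$ is corepresented by a $1$-morphism $[Z,Z]\in\add\J$. The graded version follows, since a finite-dimensional graded module that is projective is graded projective.

If $[Z,Y]$ corepresents $\rG\mapsto\Hom(Y,\rG Z)$, then $\rF[Z,Y]$ corepresents $\rG\mapsto\Hom(\rF Y,\rG Z)$, by adjunction. Every $Y$ is a summand of some $\rF Z$. Hence $\ev_Z$ has a left adjoint $\Lambda=[Z,-]$, and the canonical maps $\Lambda\rF\to\rF\Lambda$ are invertible. So $\Lambda$ is a morphism, and we take for $\iota$ the unit of the adjunction.
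\end{proof}

Both conclusions can fail without semisimplicity, even for fiat $2$-categories whose cells are singletons.

\begin{example}\label{nolift}
For $s\in\{0,1\}$, consider the Hopf algebras
\[
U=\Bbbk[u]/(u^p)\ \subset\ U'=\Bbbk[u,d]/(u^p,\,d^p-su),
\]
with $u$ and $d$ primitive, $\deg d=2$ and $\deg u=2p^s$. Let $\cC$ be (a strictification of) the monoidal category of finite direct sums of trivial and free graded $U'$-modules, with all $U$-linear maps as morphisms and with $\del=[d,-]$. Then $\cC^\natural$ is fiat, with cells $\{\Bbbk\}$ and $\{U\}$. Let $\bfS$ be its action on graded vector spaces, so that $\ker\bfS=0$.

By Example \ref{vect}, the saturation of a lift contains a one-dimensional object $v$, unique up to shift and $p$-dg isomorphism. Then $\Hom(v,U'v)$ is a $p$-dg module over $\End_U(U')$ with underlying graded module $U'$. The commutant of $\End_U(U')$ on $U'$ is $U$. So the identification with $U'$ is unique up to a scalar, and the differential is $d+u'$ for a well-defined $u'\in U$ of degree $2$.

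If $s=1$, then $u'=0$ and $d^p\neq0$, so $\bfS$ has no lift. If $s=0$, then $u'=tu$ for some $t\in\Bbbk$. Each $t$ is attained, by letting a module $V$ act on $\Bbbk\plmod$ as $(V,d+tu)\otimes-$. So $\bfS$ has infinitely many lifts up to Morita equivalence.
\end{example}

\section{Full \texorpdfstring{$2$}{2}-representations}\label{secfull}

We now isolate the property of the natural $2$-representation of $\cC_A$ that makes it possible to describe $2$-representations which are not simple.

\subsection{The graded theory}

Let $\bfS$ be a non-zero, finitary, idempotent complete graded $2$-representation. Identify $\bfS(\ti)$ with the finitely generated graded projective modules over a finite-dimensional graded algebra $A_\ti$, and put $A=\prod_\ti A_\ti$. A $1$-morphism $\rF\in\cC_\bfS(\ti,\tj)$ acts by tensoring with an $A_\tj$-$A_\ti$-bimodule $W_\rF$. All bimodules are graded and finite-dimensional.

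\begin{definition}
We call $\bfS$ {\bf full} if $\cC_\bfS$ has a class $\cJ$ of $1$-morphisms, closed under sums, shifts, summands and composition on either side with arbitrary $1$-morphisms, such that:
\begin{enumerate}
\item[(F1)] up to isomorphism, the $W_\rF$ with $\rF\in\cJ$ are exactly the projective bimodules;
\item[(F2)] the map $\Hom(\rF,\rG)\to\Hom(W_\rF,W_\rG)$ is bijective for $\rF\in\cJ$ and all $\rG$.
\end{enumerate}
In this case, a graded or $p$-dg $2$-representation $\bfM$ is {\bf of type $\bfS$} if $\ker\bfS$ annihilates it and each of its objects is a summand of a sum of objects $\rF X$ with $\rF\in\cJ$.
\end{definition}

A full $\bfS$ is simple. Indeed, for a non-zero morphism $f$, the morphism $(A\otimes A)\otimes_Af=A\otimes f$ has $\id_A$ as a component. Every inflation of $\bfS$ is of type $\bfS$.

By (F1) and (F2), we may identify $\cJ$ with the projective bimodules. The assignment $Y\mapsto Y\otimes A_\ti$ then defines a morphism
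\begin{equation}\label{Lambda}
\Lambda_\ti\colon\bfS\longrightarrow\cC_\bfS(\ti,-).
\end{equation}

The next lemma extends the description of isotypic $2$-representations of $\cC_A$ in \cite{MM6} to algebras that need not be self-injective. It rests on the familiar Morita equivalence between the monoidal categories of $A$-bimodules and of vector spaces. The recovery of a unit from the projective bimodules is studied in \cite{St}.

\begin{lemma}\label{gradedmorita}
Let $\bfS$ be full, and let $\bfM$ be an idempotent complete graded $2$-representation of type $\bfS$.
\begin{enumerate}[(i)]
\item For morphisms $\Phi,\Psi\colon\bfS\to\bfM$ and objects $Y,Y'\in\bfS(\tj)$, the map
\[
\Hom(Y,Y')\otimes\Hom(\Phi,\Psi)\longrightarrow\Hom(\Phi Y,\Psi Y'),\qquad f\otimes\theta\longmapsto\Psi(f)\theta_Y,
\]
is bijective.
\item Every object of $\bfM$ is a summand of $\Phi Y$ for some such $\Phi$ and $Y$.
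\item For every graded category $\B$, the functor $\B^\natural\to\Hom^\gr(\bfS,(\bfS\boxtimes\B)^\natural)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
We first extend the action to all bimodules. The $1$-morphisms act by colimit preserving functors on graded right modules $M$ over the categories $\bfM(\ti)$. The assignment $(W_\rF,M)\mapsto\rF M$, for $\rF\in\cJ$, extends to a functor $(W,M)\mapsto W\star M$ that is defined on all bimodules and is right exact in both variables. Natural transformations between right exact functors extend uniquely from projective objects. So the associativity isomorphisms extend and remain coherent.

For an arbitrary $1$-morphism $\rG$, (F2) lifts a projective presentation of $W_\rG$ to a complex $\rF_1\to\rF_0\to\rG$. This yields a natural map $\kappa_\rG\colon W_\rG\star M\to\rG M$. It is the unique map compatible with all $2$-morphisms from $\cJ$ to $\rG$. Precomposing with the epimorphisms induced by the presentations shows that $\kappa$ is natural in $\rG$ and compatible with composition.

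For $\rF\in\cJ$, the complex $\rF_1\rF\to\rF_0\rF\to\rG\rF\to0$ lies in $\cJ$. It is an exact complex of projective bimodules, so it splits. Hence $\kappa_\rG$ is invertible for $M=\rF X$. Since $\bfM$ is of type $\bfS$, it is invertible for all $M$. Thus $\star$ is an action of all bimodules, with unit constraint $\kappa_\one$, that restricts to the given action of $\cC_\bfS$.

In the same way, $\Phi$ extends to a right exact functor on finite-dimensional $A$-modules, with coherent isomorphisms $\Phi(W\otimes_AY)\cong W\star\Phi Y$. For $W=W_\rG$ these are the given ones, by naturality with respect to $\rF_0\to\rG$. The modifications for the two actions are therefore the same.

(i) Fix a simple graded $A_\ti$-module $L$ with dual $L^*$. Then $L^*\otimes_AL\cong\Bbbk$, so there are isomorphisms
\[
\Phi Y\cong(Y\otimes L^*)\star\Phi L,
\]
natural in $Y$ and compatible with the action.

We claim that $\theta\mapsto\theta_L$ is a bijection $\Hom(\Phi,\Psi)\to\Hom(\Phi L,\Psi L)$. It is injective because $\theta_Y=(Y\otimes L^*)\star\theta_L$. Conversely, any $h\colon\Phi L\to\Psi L$ defines a modification $\theta_Y=(Y\otimes L^*)\star h$. For $Y=L$, the displayed isomorphism is induced by the bimodule map $A_\ti\to\End_\Bbbk(L)=L\otimes L^*$. This map acts naturally with respect to $h$, so $\theta_L=h$. The claim follows.

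For projective $Y$, the bimodule $Y\otimes L^*$ is left adjoint to $L\otimes\Hom_A(Y,A)$. The action $\star$ preserves this adjunction, and hence
\[
\Hom(\Phi Y,\Psi Y')\cong\Hom\big(\Phi L,\Psi(L\otimes\Hom(Y,Y'))\big)\cong\Hom(Y,Y')\otimes\Hom(\Phi L,\Psi L).
\]
A map $f\colon Y\to Y'$ is adjoint to $l\mapsto l\otimes f$, and $\Psi$ commutes with the unit and the counit. So $\Psi(f)\theta_Y$ corresponds to $f\otimes\theta_L$. This proves (i).

(ii) Every $\rF\in\cJ$ with source $\ti$ is a summand of some $\Lambda_\ti Y$. So $\rF X$ is a summand of $(\ev_X\Lambda_\ti)(Y)$. Now take direct sums.

(iii) Comparing (i) with the definition of $\bfS\boxtimes\B$ shows that the functor is fully faithful. Let $\Phi$ be an object of the target, and let $I\subset\End(\Phi)$ be the ideal of maps that factor through an object of $\B$. For $Y\neq0$, the identity of $\Phi Y$ factors through an object of $\bfS\boxtimes\B$. By (i), this gives $\id_Y\otimes\id_\Phi\in\End(Y)\otimes I$. Hence $\id_\Phi\in I$, and $\Phi$ comes from $\B^\natural$.
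\end{proof}

\subsection{Lifts of full \texorpdfstring{$2$}{2}-representations}

\begin{theorem}\label{fulllift}
A full $2$-representation $\bfS$ has a lift if and only if $\ker\bfS$ is $\del$-stable. The lift is unique up to Morita equivalence. If $\cC$ is strongly finitary, it can be chosen strongly finitary.
\end{theorem}

\begin{proof}
By Lemma \ref{gradedmorita}(iii), the graded endomorphisms of $\bfS$ form the category of finite-dimensional graded vector spaces. For $0\neq Z\in\bfS(\ti)$, the composite of \eqref{Lambda} with $\ev_Z$ is tensoring with the vector space underlying $Z$. So Theorem \ref{lifting}(i) and (ii) apply and give the first two claims.

Now let $\cC$ be strongly finitary. We may assume that $\ker\bfS=0$. Let $\bfN$ be a saturated lift, and let $\cR$ be the radical of the category $\coprod_\ti\bfN(\ti)$. By the Leibniz rule, $\cR+\del\cR$ is an ideal of this category.

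Suppose first that this ideal is not proper. Then each object $X$ has an endomorphism $u\in\cR$ of degree $-2$ with $\del u\equiv\id_X$ modulo $\cR$. For any $f$ with target $X$, the Leibniz rule gives
\begin{equation}\label{closedlift}
\del^{p-1}(u^{p-1}f)\equiv(p-1)!\,f=-f\pmod\cR.
\end{equation}
So every morphism is congruent to a closed one modulo the nilpotent ideal $\cR$. Complete sets of primitive orthogonal idempotents modulo $\cR$ therefore lift to closed ones, and so do isomorphisms. Closed idempotents split in $\bfN$. Hence every object is a $p$-dg direct sum of $\Bbbk$-indecomposable objects, and isomorphic objects are $p$-dg isomorphic. Thus $\bfN$ itself is strongly finitary.

Otherwise, for some $\ti$, the component of $\cR+\del\cR$ in $\bfN(\ti)$ lies in a maximal ideal $\fm$ of the category $\bfN(\ti)$. Since $\fm=\fm^2+\cR$ there, $\fm$ is $\del$-stable. Example \ref{vect}, applied to $\bfN(\ti)/\fm$, gives a $p$-dg module $L=\Hom(-,v)$ whose underlying graded module is simple. For a $1$-morphism $\rF$ of $\cC$ that lies in $\cJ$, the $p$-dg module $\rF L$ is projective as a graded module, and so defines an object of $\bfN$.

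If $\rF$ is $\Bbbk$-indecomposable, then $\rF L$ is zero or $\Bbbk$-indecomposable, and all indecomposable projective modules arise in this way. Every composite $\rG\rF$ is a twisted complex of $\Bbbk$-indecomposable members of $\cJ$. So the objects $p$-dg isomorphic to twisted complexes of these $\rF L$ form a strongly finitary lift.
\end{proof}

\subsection{The Morita theorem}

\begin{theorem}\label{morita}
Let $\bfN$ be a lift of a full $2$-representation $\bfS$.
\begin{enumerate}[(i)]
\item For every $p$-dg $2$-representation $\bfM$ of type $\bfS$, the evaluation morphism
\[
\bfN\boxtimes\Hom_\cC(\bfN,\wt\bfM)\longrightarrow\wt\bfM
\]
is a Morita equivalence.
\item For all $p$-dg categories $\B$ and $\B'$, there is a $p$-dg equivalence
\[
\Fun(\B',\wt\B)\xrightarrow{\ \sim\ }\Hom_\cC\big(\bfN\boxtimes\B',\wt{\bfN\boxtimes\B}\big).
\]
\end{enumerate}
Hence $\B\mapsto\wt{\bfN\boxtimes\B}$ is a $p$-dg biequivalence from saturated $p$-dg categories to saturated $p$-dg $2$-representations of type $\bfS$.
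\end{theorem}

\begin{proof}
Evaluation is a $p$-dg morphism, and it is fully faithful by Lemma \ref{gradedmorita}(i). By Lemma \ref{gradedmorita}(ii), every object of $\wt\bfM$ is a summand of $\Phi Y$ for a graded morphism $\Phi\colon\bfN\to\bfM^\natural$ and an object $Y$ of $\bfN$. By Lemma \ref{average}, it is then a summand of $\Phi^\sharp Y$. This proves (i).

By Lemma \ref{gradedmorita}(iii), the $p$-dg functor
\[
\wt\B\longrightarrow\Hom_\cC\big(\bfN,\wt{\bfN\boxtimes\B}\big),\qquad X\longmapsto-\otimes X,
\]
is a Morita equivalence. By Lemma \ref{satlemma}, it is a $p$-dg equivalence. A $p$-dg morphism $\bfN\boxtimes\B'\to\bfM$ amounts to a $p$-dg functor $\B'\to\Hom_\cC(\bfN,\bfM)$, and likewise for modifications. This gives (ii).

A $p$-dg morphism with saturated target extends to the saturation of its source, and modifications extend uniquely to summands. So (ii) says that the $2$-functor in the last claim is locally a $p$-dg equivalence. By (i), it is surjective up to $p$-dg equivalence.
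\end{proof}

\begin{corollary}\label{two}
Let $\bfN$ be a lift of a full $2$-representation $\bfS$. Then $\End_\cC(\overline\bfN)\simeq\Bbbk\plmod$. Up to Morita equivalence, there are exactly two simple finitary $p$-dg $2$-representations of type $\bfS$, namely $\bfN$ and $\bfN\boxtimes K$.
\end{corollary}

\begin{proof}
The category $\End_\cC(\overline\bfN)$ is a full subcategory of $\Hom_\cC(\overline\bfN,\wt\bfN)\simeq\Bbbk\plmod$. It contains $-\otimes V$ for every $V\in\Bbbk\plmod$, which gives the first claim.

By Lemma \ref{gradedmorita}, a simple, finitary, idempotent complete graded $2$-representation of type $\bfS$ has the form $(\bfS\boxtimes\B)^\natural$. Here $\B$ has finite-dimensional morphism spaces and no proper non-zero ideal. So $\B^\natural$ is the category of graded vector spaces, and the $2$-representation is equivalent to $\bfS$. Now apply Proposition \ref{block}, Theorem \ref{fulllift} and \eqref{untwist}.
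\end{proof}

\section{The \texorpdfstring{$p$}{p}-dg \texorpdfstring{$2$}{2}-category \texorpdfstring{$\cC_\A$}{CA}}\label{secCA}

We apply the preceding results to $2$-categories of projective bimodules.

\subsection{All \texorpdfstring{$2$}{2}-representations}

Let $\A=\coprod_{i=1}^n\A_i$ be a $p$-dg category with finite-dimensional morphism spaces. Assume that every object is $p$-dg isomorphic to a twisted complex of shifts of objects from a finite set $\mathtt X$. The $2$-category $\cC_\A$ of \cite[Definition 6.3]{LM1} has the objects $\overline{\A_i}$. Its $1$-morphisms are generated by the identities and the {\bf projective functors}
\[
\rF_{X,Y}=X\otimes\Hom(Y,-),\qquad X,Y\in\mathtt X.
\]
Its $2$-morphisms are all natural transformations. As in \cite{LM1}, the endomorphism algebras of the identities may be replaced by $p$-dg subalgebras that contain all maps factoring through projective functors. The natural $2$-representation is $\bfN(\ti)=\overline{\A_i}$.

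Call a $2$-representation {\bf non-degenerate} if each of its objects is a summand of a sum of objects $\rF_{X,Y}Z$. A simple or transitive $2$-representation is non-degenerate unless all projective functors annihilate it.

\begin{theorem}\label{CAall}
For every $\A$ as above, $\B\mapsto\wt{\bfN\boxtimes\B}$ is a $p$-dg biequivalence from saturated $p$-dg categories to saturated non-degenerate $p$-dg $2$-representations of $\cC_\A$. Moreover, $\End_{\cC_\A}(\bfN)\simeq\Bbbk\plmod$. Up to Morita equivalence, the simple finitary non-degenerate $p$-dg $2$-representations are $\bfN$ and $\bfN\boxtimes K$.
\end{theorem}

\begin{proof}
The graded $2$-representation $\bfN^\natural$ has kernel zero. It is full, with $\cJ$ consisting of the summands of sums of shifts of projective functors. Being non-degenerate is the same as being of type $\bfN^\natural$. Apply Theorem \ref{morita} and Corollary \ref{two}.
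\end{proof}

\begin{remark}
Morita equivalence cannot be replaced by $p$-dg equivalence in the last statement. Let $A=\Bbbk[y]/(y^2)$, with $\deg y=2$ and $\del=0$. Multiplication by $ty$, for $t\in\Bbbk$, gives pairwise non-isomorphic $p$-dg structures on the regular module. Adjoin finitely many of these to $\bfN$, and close under twisted complexes. The result is a strongly finitary simple transitive $2$-representation, and it can have arbitrarily many $p$-dg isomorphism classes of $\Bbbk$-indecomposable objects up to shift.
\end{remark}

\subsection{Cell \texorpdfstring{$2$}{2}-representations}

Now let $\A$ be strongly finitary, and let $\mathtt X$ represent its $\Bbbk$-indecomposable objects. Each $Y\in\mathtt X$ determines a left cell $\cL$. It consists of the $\rF_{X,Y'}$ such that $Y'$ is isomorphic in $\A^\natural$ to a shift of $Y$, and every non-identity left cell has this form. Let $\bfR_\cL$ be the $2$-representation on twisted complexes of shifts of members of $\cL$. The cell $2$-representation $\bfC_\cL$ is the quotient of $\bfR_\cL$ by its unique maximal $\del$-stable ideal \cite[Sections 5.2 and 6.3]{LM1}.

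\begin{theorem}\label{CAcell}
Put $R=\End(Y)$. The object $Y$ is acyclic if and only if $\del(\rad R)\not\subset\rad R$. Moreover, there are the following $p$-dg equivalences.
\begin{enumerate}[(i)]
\item If $Y$ is not acyclic, then $\bfC_\cL\simeq\bfN$ and $\End_{\cC_\A}(\bfC_\cL)\simeq\Bbbk\plmod$.
\item If $Y$ is acyclic, then $\bfC_\cL\simeq\bfN\boxtimes K$ and $\End_{\cC_\A}(\bfC_\cL)\simeq(K\otimes K)\plmod$.
\end{enumerate}
In particular, all these cell $2$-representations are $p$-dg equivalent to $\bfN$ if and only if $\del(\rad\A)\subset\rad\A$.
\end{theorem}

\begin{proof}
If $\rad R$ is $\del$-stable, then $\del R\subset\rad R$, so $Y$ is not acyclic. Otherwise there is a homogeneous $u\in\rad R$ with $\del u\equiv1$. As in \eqref{closedlift}, $w=\del^{p-1}(u^{p-1})$ is then a closed unit, and $1=\del^{p-1}(w^{-1}u^{p-1})$.

The assignment $X\mapsto\rF_{X,Y}$ extends to a fully faithful $p$-dg morphism $\bfN\boxtimes R^\op\to\bfR_\cL$, which is an equivalence of the underlying graded $2$-representations. The ideal $\bfN\boxtimes\rad R^\op$ is nilpotent, and the quotient $\bfN$ is simple as a graded $2$-representation. So this ideal corresponds to the unique maximal ideal $\bfI$ of the graded $2$-representation underlying $\bfR_\cL$. The ideal $\bfI$ is $\del$-stable if and only if $\rad R$ is.

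In case (i), we have $\bfC_\cL=\bfR_\cL/\bfI$, and we obtain a fully faithful $p$-dg morphism $\bfN\to\bfC_\cL$. For a homogeneous invertible $g\colon Y\to Y'$, the element $g^{-1}\del(g)$ has degree $2$, and so lies in $\rad R$. Hence $g$ induces a $p$-dg isomorphism in $\bfC_\cL$ from $\rF_{X,Y'}$ to a shift of $\rF_{X,Y}$. Since $\bfN$ is closed under twisted complexes, the morphism is a $p$-dg equivalence. The endomorphism category is given by Theorem \ref{CAall}.

In case (ii), the image of $\bfI$ in the simple $2$-representation $\bfC_\cL$ is non-zero. By Proposition \ref{block} and \eqref{untwist},
\[
\bfC_\cL\cong\Co(\bfR_\cL/\bfI)\simeq\Co(\bfN)\cong\bfN\boxtimes K.
\]
By the same proposition, the saturation of $\bfN\boxtimes K$ is also coinduced. In a coinduced $2$-representation, the constant term of an isomorphism is a closed isomorphism. As $\bfN\boxtimes K$ is idempotent complete as a graded $2$-representation, it follows that it is saturated. By Theorem \ref{morita}(ii), its endomorphism category is $\Fun(K,\wt K)$. The smash product $K\#H$ is the matrix algebra $\End_\Bbbk(K)$, so all $p$-dg $K$-modules are free over $K$. Hence $\wt K\simeq K\plmod$ and $\Fun(K,\wt K)\simeq(K\otimes K)\plmod$.

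Finally, suppose that $\rad\A$ is not $\del$-stable. Then there is a homogeneous radical morphism $f\colon Y\to Y'$ between $\Bbbk$-indecomposable objects such that $\del f$ has an inverse $g$. Now $gf\in\rad\End(Y)$, while $\del(gf)=\del(g)f+1$ is a unit. So some cell falls under (ii). The converse is clear.
\end{proof}

\subsection{Arbitrary differentials on projective bimodules}

For a finite-dimensional graded algebra $A=\prod_iA_i$, let $\cC_A$ be the graded $2$-category whose $1$-morphisms are the summands of sums of shifts of identities and projective bimodules, and whose $2$-morphisms are all bimodule maps.

\begin{corollary}\label{skolem}
Let $\cC$ be any $p$-dg $2$-category such that $\cC^\natural$ is biequivalent to $\cC_A$. Then $\cC$ is $p$-dg biequivalent to a $2$-category of $p$-dg bimodules over $p$-dg algebras $B_i$ that are graded Morita equivalent to the $A_i$. If $\cC$ is strongly finitary, one can take $B_i=A_i$ as graded algebras.
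\end{corollary}

\begin{proof}
The natural graded $2$-representation is full and has kernel zero. By Theorem \ref{fulllift}, it has a lift $\bfN$. Choose $X_i\in\bfN(\ti)$ whose underlying module is a projective generator, and put $B_i=\End(X_i)^\op$. Then $\rF\mapsto\Hom(X_j,\rF X_i)$ sends $1$-morphisms to $p$-dg bimodules and composition to the tensor product. On $2$-morphisms it is bijective and commutes with $\del$. If $\bfN$ is strongly finitary, every graded projective module underlies one of its objects, and we can choose $X_i$ to be the regular module.
\end{proof}

\section{Endomorphisms for strongly regular cells}\label{secschur}

This section determines when the conclusion of \cite[Theorem 5.15]{LM1} holds.

Let $\cC^\natural$ be fiat, and let $\J$ be a {\bf strongly regular} two-sided cell of $\cC^\natural$. This means that its left cells are pairwise incomparable, that the same holds for its right cells, and that each left cell meets each right cell in exactly one element. Let $\cL\subset\J$ be a left cell, with graded cell $2$-representation $\bfS$. Let $\rG$ be the unique element of $\cL\cap\cL^*$, the Duflo involution. Let $m$ be the number of shifts of $\rG$ in a decomposition of $\rG\rG$ into indecomposables.

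\begin{theorem}\label{schur}
With this notation, the following hold.
\begin{enumerate}[(i)]
\item The $2$-representation $\bfS$ is full if and only if the image of $\End(\rG)$ under $\bfS$ has dimension $m^2$. This is the case whenever $p\nmid m$.
\item Let $\bfM$ be a $p$-dg $2$-representation that is closed under twisted complexes and is equivalent to $\bfS$ as a graded $2$-representation. Then $\End_\cC(\bfM)\simeq\Bbbk\plmod$ if and only if $\bfS$ is full.
\item Suppose that $\bfS$ is full. Up to Morita equivalence, there are two simple finitary $p$-dg $2$-representations with apex $\J$ if $\ker\bfS$ is $\del$-stable, and there is one otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in $\cC_\bfS$ and suppress shifts. The cells above $\J$ vanish there. By strong regularity, $\add\cL$ is closed under composition on the left, and $\add\cL^*$ is closed under composition on the right. Their intersection is $\add\rG$.

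Let $P$ be the projective $A$-module corresponding to $\rG$, and let $L$ be its top. We use the following facts from \cite[Lemma 12 and Section 4.5]{MM1}. Each $\rF\in\cL$ annihilates all simple modules other than $L$, and $\rF L$ is the indecomposable projective module corresponding to $\rF$. The morphism $\pi=\ev_L\colon\add\cL\to\bfS$ is essentially surjective and is surjective on morphism spaces.

An exact functor that sends all simple modules to projective ones is given by a projective bimodule \cite[Lemma 13]{MM5}. So $\rF\in\add\cL$ acts as $\pi(\rF)\otimes\Hom(P,-)$. Its right adjoint acts as $I\otimes\Hom(\pi(\rF),-)$, where $I$ is the injective hull of $L$.

Let $R=\End(P)$, with radical $\fm$ and augmentation $\epsilon$. Then $\dim R=m$ and $\End(W_\rG)=R\otimes R^\op$. Let $E\subset R\otimes R^\op$ be the image of $\End(\rG)$. We have
\begin{equation}\label{bothsides}
(1\otimes\epsilon)(E)=R,\qquad(\epsilon\otimes1)(E)=R^\op.
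\end{equation}
The first equality holds because $\pi$ is surjective on morphisms. For the second, the mate of $a\otimes b$ acts on $\rG^*L=I$ as $\epsilon(a)b^*$, where $b\mapsto b^*$ is the bijection $R^\op\to\End(I)$ given by duality. Since $\rG^*\in\cL$, all endomorphisms of $I$ arise from mates of elements of $E$.

\emph{Step 1: $\bfS$ is full if and only if $E=R\otimes R^\op$.} This reduction to the Duflo involution follows the approach of \cite{MM3}. Suppose that $\bfS$ is full. Some $\rF\in\cJ$ satisfies $\rF\rG\neq0$, so $\cJ$ meets $\cL$ and hence contains $\rG$. Now apply (F2).

Conversely, assume that $E=R\otimes R^\op$, and put $\cJ=\add\J$. Each member of $\J$ is a summand of some $\rF_1\rG\rF_2$ with $\rF_1\in\add\cL$ and $\rF_2\in\add\cL^*$. So it acts by a projective bimodule. For any $\rF$, adjunction gives
\[
\Hom(\rF_1\rG\rF_2,\rF)\cong\Hom(\rG,\rF_1^*\rF\rF_2^*),
\]
and likewise for the corresponding bimodules. Since $\rF_1^*\rF\rF_2^*\in\add\rG$, (F2) follows. For $\rF,\rF'\in\cL$, the composite $\rF\rF'^*$ acts as $\pi(\rF)\otimes\Hom(P,I)\otimes\Hom(\pi(\rF'),-)$. Every indecomposable projective bimodule is a summand of one of these, and by (F2) the corresponding idempotent comes from $\cC_\bfS$. This gives (F1).

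\emph{Step 2: if $E\neq R\otimes R^\op$, then $p\mid m$, and $\bfS$ has a graded endomorphism that does not preserve the radical.} The radical of a proper subalgebra of the local algebra $R\otimes R^\op$ does not surject onto the cotangent space $\fm/\fm^2\oplus\fm/\fm^2$. So there are homogeneous functionals $\lambda$ and $\mu$ on $R$, which vanish on $\Bbbk+\fm^2$ and are not both zero, such that
\begin{equation}\label{relation}
(\lambda\otimes\epsilon)(z)=(\epsilon\otimes\mu)(z)\qquad\text{for all }z\in E.
\end{equation}
By \eqref{bothsides}, both are non-zero.

Let $V$ be the self-extension of the simple right $R$-module defined by $\mu$, and put $M=V\otimes_RP$. Then $\Hom(P,M)\cong V$, so $\rF M\cong\pi(\rF)\otimes V$ for $\rF\in\add\cL$. We obtain an exact sequence
\[
0\longrightarrow\pi\longrightarrow\ev_M\longrightarrow\pi\longrightarrow0
\]
of morphisms $\add\cL\to\bfS$. For $z\colon\rF\to\rF'$ with $\pi(z)=0$, the map $z_M$ induces a map $\sigma(z)\colon\pi(\rF)\to\pi(\rF')$ from the quotient to the subobject. As $\pi$ is surjective on morphisms, the $\sigma(z)$ form an ideal of $\bfS$. For $\rF=\rF'=\rG$ we have $\sigma(z)=(1\otimes\mu)(z)$, and \eqref{relation} gives $\epsilon(\sigma(z))=\lambda(\pi(z))=0$. So this ideal is proper, and hence zero.

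It follows that $\ev_M\cong\Phi\pi$ for an endomorphism $\Phi$ of $\bfS$. It also follows that $\delta(\pi(z))=(1\otimes\mu)(z)$ is a well-defined derivation of $R$. By construction,
\[
\epsilon\delta=\lambda,\qquad\Phi(r)=\begin{pmatrix}r&0\\ \delta(r)&r\end{pmatrix}\quad\text{for }r\in R.
\]
Choose $r\in\fm$ with $\lambda(r)=1$. Then $\delta(r)\in1+\fm$, so $\Phi(r)$ is not in the radical. Left multiplication by $\delta(r)$ on $R$ has trace $m$. It is also the commutator of $\delta$ with left multiplication by $r$, so its trace is zero. Thus $p\mid m$. This completes Step 2 and the proof of (i).

For (ii), one implication is Corollary \ref{two}. Conversely, suppose that $\End_\cC(\bfM)\simeq\Bbbk\plmod$. By Lemma \ref{centre}, the identity corresponds to a one-dimensional module. So every $p$-dg endomorphism of $\bfM$ is isomorphic, as a graded morphism, to a sum of shifts of the identity. In particular, it preserves the radical. By Lemma \ref{average}, every graded endomorphism then preserves the radical as well. By Steps 1 and 2, $\bfS$ is full.

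For (iii), Lemma \ref{Jsimple} shows that a simple finitary graded $2$-representation with apex $\J$ is of type $\bfS$. As in the proof of Corollary \ref{two}, its Karoubi envelope is equivalent to $\bfS$. Now apply Proposition \ref{block} and Theorem \ref{fulllift}.
\end{proof}

The condition $p\nmid m$ is the best possible one in terms of $m$.

\begin{example}
Let $n\geq1$, $B=\Bbbk[y]/(y^n)$ and $U=\Bbbk[u]/(u^p)$, with $u$ primitive and $\deg y=\deg u=2$. Consider $B$-bimodules with a commuting action of $U$, under $\otimes_B$ with the diagonal action of $U$. Let $\cC$ consist of the sums of shifts of $\one=B$ and $\rG=B\otimes B\otimes U$, with $\del=0$.

This $2$-category is strongly finitary and fiat. Its cells $\{\one\}$ and $\{\rG\}$ are strongly regular. We have $m=np$ and $\dim\End(\rG)=n^2p<m^2$, so the graded cell $2$-representation of $\cL=\{\rG\}$ is not full. Since $\del=0$, it underlies the $p$-dg cell $2$-representation $\bfC_\cL$. By Theorem \ref{schur}(ii), the endomorphism category of $\overline{\bfC_\cL}$ is not $p$-dg equivalent to $\Bbbk\plmod$.

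For $n=1$ this can be seen directly. Here $\bfC_\cL$ consists of the twisted complexes of free $U$-modules, and its endomorphism $-\otimes U$ has endomorphism algebra $U$, which is not a matrix algebra.

Thus \cite[Theorem 5.15]{LM1} requires the additional hypothesis of fullness. The same example applies, in characteristic $p$, to the result \cite[Theorem 16]{MM3} on which its proof rests. The application \cite[Theorem 7.2]{LM1} is not affected, as the next section shows.
\end{example}

\section{Application to categorified quantum groups}\label{secKM}

Let $\mathfrak g$ be a semisimple complex Lie algebra. Let $\cU$ be any $p$-dg $2$-category such that $\cU^\natural$ is the Karoubi envelope of the Kac--Moody $2$-category of $\mathfrak g$ over $\Bbbk$ \cite{KL,Ro,Br}. The $2$-categories of \cite{EQ1,EQ2} are examples. We need the following facts, of which the first three are in \cite{KL} and the last is in \cite{KK,We}.
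\begin{enumerate}
\item[(U1)] The objects are the weights. Every $1$-morphism is a summand of a sum of shifts of words in the generators $\rE_i$ and $\rF_i$, and has both adjoints.
\item[(U2)] Every word is a summand of a sum of shifts of words in which all $\rE_i$ stand to the right of all $\rF_j$. If $\langle\lambda,\alpha_i^\vee\rangle<0$, then $\one_\lambda$ is a summand of a shift of $\rF_i\rE_i\one_\lambda$.
\item[(U3)] The algebra $\End(\one_\lambda)$ is non-negatively graded, and its degree zero part is spanned by the identity.
\item[(U4)] For dominant $\lambda$, the projective modules over the cyclotomic quiver Hecke algebras form a finitary graded $2$-representation $\bfS^\lambda$ of highest weight $\lambda$.
\end{enumerate}
Here we say that $\bfS$ has {\bf highest weight} $\lambda$ if $\bfS(\lambda)$ is the category of graded vector spaces, and its one-dimensional object $v$ is annihilated by all $\rE_i$ and generates $\bfS$ under the action, sums and summands.

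By (U3), an ideal of $\bfP_\lambda$ is proper if and only if it meets $\End(\one_\lambda)$ in positive degrees only. So the graded $2$-representation $\bfP_\lambda$ has a unique maximal ideal $\bfI_\lambda$. The ideal $\bfI_\lambda+\del\bfI_\lambda$ is proper by the same criterion, so $\bfI_\lambda$ is $\del$-stable. For dominant $\lambda$, put $\bfV^\lambda=\overline{\bfP_\lambda/\bfI_\lambda}$.

\begin{theorem}
Up to Morita equivalence, the simple finitary $p$-dg $2$-representations of $\cU$ are the $\bfV^\lambda$ and the $\bfV^\lambda\boxtimes K$, for dominant $\lambda$. They are pairwise inequivalent, and only the former have non-acyclic objects. Each $\bfV^\lambda$ is a lift of $\bfS^\lambda$, unique up to Morita equivalence, and
\[
\End_\cU(\bfV^\lambda)\simeq\Bbbk\plmod.
\]
\end{theorem}

\begin{proof}
The graded part of the argument is essentially that of \cite{Ro}, see also \cite[Section 7.2]{MM5}.

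Let $\bfS$ be a finitary, idempotent complete graded $2$-representation of highest weight $\lambda$. In $\cU_\bfS$ we have $\End(\one_\lambda)=\Bbbk$, and by (U2) every $1$-endomorphism of $\lambda$ is a sum of shifts of $\one_\lambda$. So $\bfS$ is bijective on $2$-morphisms between such $1$-morphisms.

Let $\cJ$ consist of the summands of sums of $1$-morphisms that factor through $\lambda$. Adjunction identifies $\Hom(\rF\one_\lambda\rF',\rG)$ with a space of $2$-morphisms between $1$-endomorphisms of $\lambda$, and likewise for natural transformations. This gives (F2). The $1$-morphism $\rF\one_\lambda\rF'^*$ acts as $\rF v\otimes\Hom(\rF'v,-)$, up to shift. As $v$ generates, (F1) follows. So $\bfS$ is full, and hence simple.

By adjunction again, $\ev_v\colon\bfP_\lambda\to\bfS$ is surjective on morphism spaces. Its kernel is therefore the maximal ideal $\bfI_\lambda$. Thus $\bfS\simeq(\bfP_\lambda/\bfI_\lambda)^\natural$. In particular, $\bfS^\lambda$ is full and $\bfV^\lambda$ is a lift of it.

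Conversely, let $\bfS$ be a simple, finitary, idempotent complete graded $2$-representation. Choose $\lambda$ maximal with $\bfS(\lambda)\neq0$. By (U2), $\lambda$ is dominant, and every $1$-endomorphism of $\lambda$ acts as a summand of a sum of shifts of the identity. So each ideal of the category $\bfS(\lambda)$ is the component at $\lambda$ of the ideal of $\bfS$ that it generates. Hence $\bfS(\lambda)$ has no proper non-zero ideal, and is the category of graded vector spaces. It generates $\bfS$ by simplicity. So $\bfS$ has highest weight $\lambda$, and $\bfS\simeq\bfS^\lambda$.

The classification now follows from Proposition \ref{block}, Theorem \ref{fulllift} and \eqref{untwist}. The endomorphism category is given by Corollary \ref{two}. All objects of $\bfV^\lambda\boxtimes K$ are acyclic, whereas the object $\one_\lambda$ of $\bfV^\lambda$ has endomorphism algebra $\Bbbk$ and is not acyclic.
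\end{proof}

\begin{thebibliography}{MMMTZ}

\bibitem[Bl]{Bl} R.~E.~Block. Determination of the differentiably simple rings with a minimal ideal. Ann. of Math. (2) {\bf 90} (1969), 433--459.

\bibitem[Br]{Br} J.~Brundan. On the definition of Kac--Moody $2$-category. Math. Ann. {\bf 364} (2016), 353--372.

\bibitem[EQ1]{EQ1} B.~Elias, Y.~Qi. An approach to categorification of some small quantum groups II. Adv. Math. {\bf 288} (2016), 81--151.

\bibitem[EQ2]{EQ2} B.~Elias, Y.~Qi. A categorification of quantum $\mathfrak{sl}(2)$ at prime roots of unity. Adv. Math. {\bf 299} (2016), 863--930.

\bibitem[KK]{KK} S.-J.~Kang, M.~Kashiwara. Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras. Invent. Math. {\bf 190} (2012), 699--742.

\bibitem[Ka]{Ka} N.~M.~Katz. Nilpotent connections and the monodromy theorem: applications of a result of Turrittin. Publ. Math. IH\'ES {\bf 39} (1970), 175--232.

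\bibitem[Kh]{Kh} M.~Khovanov. Hopfological algebra and categorification at a root of unity: the first steps. J. Knot Theory Ramifications {\bf 25} (2016), no. 3.

\bibitem[KL]{KL} M.~Khovanov, A.~Lauda. A categorification of quantum $\mathfrak{sl}_n$. Quantum Topol. {\bf 1} (2010), 1--92.

\bibitem[KQ]{KQ} M.~Khovanov, Y.~Qi. An approach to categorification of some small quantum groups. Quantum Topol. {\bf 6} (2015), 185--311.

\bibitem[LM1]{LM1} R.~Laugwitz, V.~Miemietz. Cell $2$-representations and categorification at prime roots of unity. Adv. Math. {\bf 361} (2020). arXiv:1706.07725.

\bibitem[LM2]{LM2} R.~Laugwitz, V.~Miemietz. Pretriangulated $2$-representations via dg algebra $1$-morphisms. arXiv:2205.09999.

\bibitem[LM3]{LM3} R.~Laugwitz, V.~Miemietz. Differential graded cell $2$-representations. arXiv:2212.07753.

\bibitem[MMMTZ]{MMMTZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, X.~Zhang. Finitary birepresentations of finitary bicategories. Forum Math. {\bf 33} (2021), 1261--1320. arXiv:2008.01658.

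\bibitem[MM1]{MM1} V.~Mazorchuk, V.~Miemietz. Cell $2$-representations of finitary $2$-categories. Compositio Math. {\bf 147} (2011), 1519--1545.

\bibitem[MM3]{MM3} V.~Mazorchuk, V.~Miemietz. Endomorphisms of cell $2$-representations. IMRN (2016), no. 24, 7471--7498.

\bibitem[MM5]{MM5} V.~Mazorchuk, V.~Miemietz. Transitive $2$-representations of finitary $2$-categories. Trans. Amer. Math. Soc. {\bf 368} (2016), 7623--7644.

\bibitem[MM6]{MM6} V.~Mazorchuk, V.~Miemietz. Isotypic faithful $2$-representations of $\J$-simple fiat $2$-categories. Math. Z. {\bf 282} (2016), 411--434.

\bibitem[MMZ]{MMZ} V.~Mazorchuk, V.~Miemietz, X.~Zhang. Pyramids and $2$-representations. Rev. Mat. Iberoam. {\bf 36} (2020), 387--405.

\bibitem[Or]{Or} D.~Orlov. Finite-dimensional differential graded algebras and their geometric realizations. Adv. Math. {\bf 366} (2020), 107096.

\bibitem[PP]{PP} A.~Polishchuk, L.~Positselski. Hochschild (co)homology of the second kind I. Trans. Amer. Math. Soc. {\bf 364} (2012), 5311--5368.

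\bibitem[Qi]{Qi} Y.~Qi. Hopfological algebra. Compos. Math. {\bf 150} (2014), 1--45.

\bibitem[Ro]{Ro} R.~Rouquier. $2$-Kac--Moody algebras. arXiv:0812.5023.

\bibitem[St]{St} M.~Stroi\'nski. Identity in the presence of adjunction. arXiv:2401.09892.

\bibitem[We]{We} B.~Webster. Knot invariants and higher representation theory. Mem. Amer. Math. Soc. {\bf 250} (2017), no. 1191.

\end{thebibliography}
\end{document}
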